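\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{lmm}{Lemma}
\newtheorem{prop}{Proposition}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\ve{\varepsilon}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\LL{\mathcal{L}}
\def\ee{\mathrm{e}}
\def\dd{\,\mathrm{d}}
\def\bx{\mathbf{x}}
\def\av#1{\langle #1\rangle}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\lst}{list}

\title{The worst-case cost of the $(1+1)$-evolutionary algorithm\\
for minimum spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $(1+1)$-evolutionary algorithm finds a minimum spanning tree of a
graph with $n$ vertices and $m$ edges in $O(m^2(\log n+\log w_{\max}))$
expected steps. It has been an open question whether the dependence on
the largest weight $w_{\max}$ can be dropped. We show that it cannot:
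on certain series--parallel graphs the algorithm needs $m^{5/2-o(1)}$
steps with probability tending to one. The previous lower bound was of
order $m^2\log n$, and the exponent $5/2$ is best possible. The proof
inserts explicit trial functions into the first-step recurrence and
bounds the effect of their residuals.
\end{abstract}

\section{Introduction}

The minimum spanning tree problem was among the first combinatorial
problems for which the cost of an evolutionary algorithm (EA) was
analyzed rigorously, and it remains a standard test for new methods of
analysis. Let $G$ be a connected simple graph with $n$ vertices, $m$
edges and positive integer weights $w$. A string $\bx\in\{0,1\}^m$
encodes a set of $|\bx|$ edges, of total weight $w(\bx)$, which splits
the vertices into $\kappa(\bx)$ components. Neumann and Wegener
\cite{NW07} introduced the fitness function
\[
  f(\bx)=(\kappa(\bx)-1)\,\omega^2+(|\bx|-n+1)\,\omega+w(\bx)
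  \qquad(\omega:=n^2w_{\max}),
\]
which compares the triples $(\kappa(\bx),|\bx|,w(\bx))$
lexicographically. It is minimized as follows.

\begin{quote}
\textbf{Algorithm $(1+1)$-EA}
\begin{enumerate}
\item Draw $\bx$ from the uniform distribution on $\{0,1\}^m$.
\item In each step, let $\mathbf y$ be a copy of $\bx$ whose bits are
  inverted independently with probability $1/m$, and move to
  $\mathbf y$ if $f(\mathbf y)\le f(\bx)$.
\end{enumerate}
\end{quote}

Let $T(G)$ be the number of steps until $\bx$ is a minimum spanning
tree. Neumann and Wegener proved that
$\EE T(G)=O(m^2(\log n+\log w_{\max}))$, and gave graphs for which
$\EE T(G)$ has order $m^2\log n$. A shorter proof of the upper bound is
in \cite{DJW12}.

The role of $w_{\max}$ has been unclear ever since. If a step could
exchange only one edge, the weights could be replaced by their ranks,
and the cost would be $O(m^2\log n)$. When a step makes two exchanges,
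however, a large gain can pay for an unrelated loss. Reichel and
Skutella \cite{RS09} obtained a bound free of $w_{\max}$ by passing to
smaller equivalent weights. Witt \cite{W14} improved it by a bound in
terms of the circumference $c(G)$, the length of a longest cycle. The
known results are collected below.

\begin{center}\small
\begin{tabular}{|l||c|c|}\hline
 & upper bound & lower bound (worst case)\\ \hline\hline
Neumann and Wegener \cite{NW07} & $O(m^2(\log n+\log w_{\max}))$
 & $\Omega(m^2\log n)$\\ \hline
Reichel and Skutella \cite{RS09} & $O(m^3\log n)$ & \\ \hline
Witt \cite{W14} & $O(m^2(\sqrt{c(G)}+\log n))$ & \\ \hline
\end{tabular}
\end{center}

Whether $O(m^2\log n)$ holds for all graphs and all weights is stated
as an open question by Neumann, Pourhassan and Witt \cite{NPW20}. They
proved the analogous bound for linear functions under a uniform
constraint, as a step towards a positive answer.

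We show that the answer is negative, and that
\begin{equation}\label{main}
  \sup_{G,\,w}\ \EE T(G)=m^{5/2+o(1)},
\end{equation}
where the supremum is over weighted graphs with $m$ edges. More
precisely, for every $c$ between $m^\ve$ and $m$ we construct a graph
with $c(G)\le c$ and $\log w_{\max}\le\sqrt c$ on which
\[
  T(G)\ge m^{2-o(1)}\sqrt c
\]
with probability tending to one; see Theorem~\ref{thm-low}. In this
range, therefore, both the term $\log w_{\max}$ of Neumann and Wegener
and the term $\sqrt{c(G)}$ of Witt are necessary, up to a factor
$m^{o(1)}$. Our graphs are sparse and have many equal weights. We do not
treat the variant of $f$ in \cite{NW07} that omits the penalty for
surplus edges.

The method resembles the analysis of \textsc{OneMax} by Hwang,
Panholzer, Rolin, Tsai and Chen \cite{HPRTC}. Rather than solve the
first-step recurrence of the algorithm, they insert an explicit trial
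function, estimate the residual, and convert that estimate into an error
bound by a comparison lemma. For the distribution of the cost they use a
trial function of product form. The relation of this method to drift
analysis is studied in \cite{HW19}. Their recurrence is indexed by one
integer, whereas ours is indexed by all spanning trees, so we use
several trial functions, each of which follows one feature of the tree.
The main one is a product along a root-to-leaf path. The idea of letting
harmful flips accompany a heavily weighted improvement also underlies
the hard monotone functions of \cite{DJSWZ13,LS18}. The new ingredient
here is a subgraph that turns one harmful exchange into almost as many
separate errors as it has edges.

Section~\ref{sec-rec} derives the recurrence and the tools for handling
it. Section~\ref{sec-graph} states the theorem and describes the graphs.
The error terms are estimated in Section~\ref{sec-err}, the
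multiplication of errors is analyzed in Section~\ref{sec-amp}, and
Section~\ref{sec-proof} completes the proof. The Appendix proves a
slightly weaker form of Witt's bound, which makes \eqref{main}
self-contained.

\section{The recurrence and a transfer lemma}\label{sec-rec}

It is convenient to work with parallel edges. Let $G_0$ be a connected
weighted multigraph without loops. Form a simple graph $G$, with $m$
edges, by subdividing every edge once and possibly attaching pendant
edges. Both halves of a subdivided edge inherit its weight.

A spanning tree of $G$ contains all pendant edges and at least one half
of each edge of $G_0$. The edges with both halves present form a
spanning tree $B$ of $G_0$, which we call the \emph{projection}. The
weights of the two trees differ by a constant.

\begin{lmm}\label{lmm-chain}
There is a number $\zeta\sim2/(\ee m^2)$ with the following property. If
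the algorithm holds a spanning tree of $G$ at time $0$ and makes its
steps at the points of a Poisson process of rate $1/\zeta$, then the
projections $(B_t)$ form a Markov chain with generator
\begin{equation}\label{gen}
  \LL\phi(B)=\sum_{B'\ne B,\ w(B')\le w(B)}
  z^{|B'\setminus B|-1}\bigl(\phi(B')-\phi(B)\bigr),
  \qquad z:=\frac2{(m-1)^2+1},
\end{equation}
where $B'$ ranges over the spanning trees of $G_0$.
\end{lmm}
\begin{proof}
Only spanning trees are accepted. Put $\beta=(m-1)^{-2}$, let $\nu$ be
the number of edges of $G_0$ outside $B$, and let
$h=|B'\setminus B|\ge1$. To reach the projection $B'$, a step must add
the missing half of each of $h$ edges and remove either half of each of
$h$ edges. It flips both halves or neither half of each of the $\nu-h$
edges outside $B\cup B'$. The probability of this is
\[
  (1-1/m)^m(2\beta)^h(1+\beta)^{\nu-h}=\zeta z^{h-1},
  \qquad \zeta:=(1-1/m)^m(1+\beta)^\nu z.\qedhere
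\]
\end{proof}

The expected remaining time $\mu(B)$ satisfies the recurrence
$\LL\mu=-1$ at every tree that is not minimum. We do not solve this
recurrence. Instead we apply $\LL$ to trial functions and use the
following standard fact, which is analogous to Lemma~3 of
\cite{HPRTC}.

\begin{lmm}\label{lmm-transfer}
Let $(\xi_t)$ be a finite Markov chain with generator $\LL$. If
$\LL\phi\le b-a$, then for every bounded stopping time $\sigma$,
\[
  \EE\int_0^\sigma a(\xi_t)\dd t\le\phi(\xi_0)-\EE\phi(\xi_\sigma)
  +\EE\int_0^\sigma b(\xi_t)\dd t .
\]
If $\LL\phi\ge0$, then $\EE\phi(\xi_t)\ge\phi(\xi_0)$. If
$\LL\phi\le-\lambda\phi$, then
$\EE\phi(\xi_t)\le\ee^{-\lambda t}\phi(\xi_0)$.
\end{lmm}
\begin{proof}
The process $\phi(\xi_t)-\int_0^t\LL\phi(\xi_s)\dd s$ is a martingale.
The first two claims follow by optional stopping. The third follows from
$\frac{\mathrm d}{\mathrm dt}\EE\phi(\xi_t)=\EE\LL\phi(\xi_t)$.
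\end{proof}

\paragraph{Decomposition into exchanges.}
A \emph{pair} at $B$ is an ordered pair $(g,e)$ with $g\notin B$ and
$e\in B$ such that $B+g-e$ is a spanning tree. Equivalently, $e$ lies on
the cycle of $g$ in $B+g$. The pair is \emph{improving} if $w(g)<w(e)$
and \emph{worsening} if $w(g)>w(e)$. Let $I(B)$ be the number of
improving pairs.

By Brualdi's exchange theorem \cite{B69}, for any two spanning trees $B$
and $B'$ there is a perfect matching between $B'\setminus B$ and
$B\setminus B'$ that consists of pairs at $B$. We fix one such matching
for each move $B\to B'$ in \eqref{gen}, and say that the move
\emph{uses} these pairs. A move that uses just one pair is
\emph{single}.

\begin{lmm}\label{lmm-rates}
Suppose that every tree has at most $\eta/z$ pairs, where
$\eta\le\frac12$.
\begin{enumerate}
\item[(i)] If a pair is not worsening, its single move has rate $1$, and
  the other moves that use it have total rate at most $2\eta$.
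\item[(ii)] Two given distinct pairs are used together at rate at most
  $2z$.
\item[(iii)] A worsening pair is used at rate at most $2zI(B)$.
\end{enumerate}
In particular, every pair is used at rate at most $2$.
\end{lmm}
\begin{proof}
A move is determined by the pairs it uses. Those using a given pair and
$j$ further pairs have total rate at most $z^j(\eta/z)^j/j!$. Summing
over $j\ge1$ gives $\ee^\eta-1\le2\eta$. In the same way the rate in
(ii) is at most $z\ee^\eta\le2z$. A move that uses a worsening pair must
also use an improving one, so (iii) follows from (ii).
\end{proof}

For a set $X$ of edges, a pair $(g,e)$ \emph{enters} $X$ if $g\in X$ and
$e\notin X$, and \emph{leaves} $X$ if $e\in X$ and $g\notin X$. Suppose
that $|B\cap X|$ varies over an interval of length $\Delta$. Taking
$\phi(B)=|B\cap X|$ in Lemma~\ref{lmm-transfer} gives, over any bounded
time interval,
\begin{equation}\label{balance}
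  \EE(\text{uses of pairs entering }X)\le
  \Delta+\EE(\text{uses of pairs leaving }X).
\end{equation}

\section{The lower bound and the hard graphs}\label{sec-graph}

\begin{thm}\label{thm-low}
There is an absolute constant $C$ such that the following holds for
every fixed $\ve>0$. For all large $m$ and all $c$ with
$m^\ve\le c\le m$, there is a connected simple graph $G$ with $m$ edges,
no $K_4$ minor, $c(G)\le c$ and $\log w_{\max}\le\sqrt c$, for which
\[
  \PP\Bigl(T(G)\ge m^{2-C/\log\log m}\sqrt c\Bigr)=1-o(1),
\]
uniformly in $c$.
\end{thm}

\paragraph{Parameters.}
Let $k$ be the least integer with $k^k\ge m$, and put $\Lambda:=8^k$.
Then $\Lambda=m^{O(1/\log\log m)}$, and $\Lambda$ exceeds every fixed
power of $\log m$. All inequalities below are asserted for $m$ large
enough in terms of $\ve$. Define
\[
  \ell:=\lfloor c\Lambda^{-10}\rfloor,\quad
  K:=\lfloor\sqrt\ell\,\Lambda^{-17}\rfloor,\quad
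  q:=K\Lambda^{12},\quad r:=\Lambda^5,\quad R:=\Lambda^8,\quad
  D:=2k+4.
\]
Let $L=k^d$ be the power of $k$ with
\[
  m\Lambda^4/\sqrt\ell\le L<km\Lambda^4/\sqrt\ell,
\]
and put $Z:=\lceil L/\Lambda\rceil$. Note that $1\le d\le k$ and
$qr\le L\le m/4$.

\paragraph{The amplifier.}
A \emph{bundle} is a set of parallel edges. Take the complete $k$-ary
tree of depth $d$, with root $o$, and denote the children of a vertex
$x$ by $x1,\dots,xk$. It has $L$ leaves and at most $2L$ vertices. The
\emph{amplifier} $A$ consists of these vertices, one further vertex $u$,
and the following bundles.
\begin{itemize}
\item Each tree vertex $x$ is joined to $u$ by a bundle $S_x$ of $R+1$
  \emph{spokes}. One of them is called \emph{light} and the others
  \emph{heavy}.
\item Each child $xj$ is joined to $x$ by a bundle $E_{xj}$ of $2^jR$
  edges.
\end{itemize}
We order the bundles recursively by
\[
  \lst(x):=S_x,\ \lst(x1),\ E_{x1},\ \dots,\ \lst(xk),\ E_{xk},
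\]
with $\lst(x):=S_x$ for a leaf. Let $\pos(e)\in\{1,\dots,4L-1\}$ be the
position in $\lst(o)$ of the bundle containing $e$. The \emph{height} of
$e$ is $2\pos(e)$ if $e$ is a light spoke, and $2\pos(e)+1$ otherwise.
Observe that $S_x$ is the earliest bundle incident with $x$.

\paragraph{The graph.}
The \emph{core} of $G_0$ consists of $K+1$ \emph{branches}
$H_0,\dots,H_K$, placed in parallel between two vertices $v$ and $u$.
The branch $H_0=P$ is a path of $\ell$ edges of weight $1$. For
$1\le i\le K$, put $W_i:=(10L)^i$. The branch $H_i$, also called
\emph{level $i$}, is the series connection, from $v$ to $u$, of
\begin{itemize}
\item a bundle $F_i$ of $L$ edges of weight $9LW_i$;
\item a chain $Q_i$ of $q$ bundles in series, each with $r$ edges of
  weight $W_i$;
\item a copy $A_i$ of the amplifier, with terminals $o$ and $u$, in
  which the weight of an edge is $W_i$ times its height.
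\end{itemize}
Thus the edges of $Q_i$ are lighter than those of $A_i$, which are
lighter than those of $F_i$. Every edge of $H_i$ is lighter than every
edge of $H_{i+1}$. The number $M$ of edges in the core satisfies
\begin{equation}\label{core}
  M\le\ell+KL\Lambda^9\le m\Lambda^{-3}.
\end{equation}

Level $K+1$ consists of $\lfloor(m-2M)/4\rfloor$ \emph{drivers}. A
driver is a new vertex joined to $u$ by a light edge of weight
$W_{K+1}:=(10L)^{K+1}$ and a heavy edge of weight $2W_{K+1}$. Finally,
$G$ is the subdivision of $G_0$, with at most three pendant edges of
weight $1$ added to make the number of edges equal to $m$.

Every block of $G$ is series--parallel, so $G$ has no $K_4$ minor. A
cycle of $G_0$ lies in one bundle or one amplifier, or else runs through
two branches. Hence
\begin{equation}\label{cycle}
  \text{every cycle of $G_0$ has at most $D$ edges outside }
  P\cup Q_1\cup\dots\cup Q_K,
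\end{equation}
and it has at most $2\ell$ edges in all. This gives
$c(G)\le4\ell\le c$. Also $\log w_{\max}=O(K\log m)$, which is less than
$\sqrt c$. A tree has at most $M^2+m$ pairs and
$m^{-2}\le z\le3m^{-2}$, so Lemma~\ref{lmm-rates} applies with
$\eta:=\Lambda^{-5}$.

\paragraph{Spanning trees and defects.}
A spanning tree $B$ meets a two-terminal piece of the core either in a
spanning tree of the piece, or in a forest with two components that
separate the terminals. We call the piece \emph{closed} in the first
case and \emph{open} in the second; an open piece contains one edge of
$B$ fewer. Exactly one branch is closed, and we denote its index by
$\iota=\iota(B)$.

The \emph{parts} of a branch are the edges of $P$, or else $F_i$, the
bundles of $Q_i$, and $A_i$. An open branch has exactly one open part.
An edge that joins the two components of this part is said to
\emph{cross}; its cycle runs through its own branch and $H_\iota$. The
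cycle of any other edge outside $B$ stays within its part or driver.

A \emph{defect of level $i\le K$} is a light spoke at a leaf of $A_i$
that is absent from $B$. A \emph{defect of level $K+1$} is an absent
light edge of a driver. Let $X_i(B)$ be the number of defects of level
$i$. For a defect $g$ of level $i$, let $e$ be the first edge on the
path in $B$ from its leaf, or driver vertex, to $u$. Then $e$ lies in
the same amplifier or driver as $g$, and
\begin{equation}\label{gain}
  (g,e)\text{ is a pair with }w(e)-w(g)\ge W_i .
\end{equation}
In particular, a tree with a defect is not minimum.

\paragraph{Outline of the proof.}
Repairing a defect of level $i+1$ gains enough weight to pay for
exchanging an edge of $P$ with an edge of $F_i$. There are $L\ell$ such
exchanges. With about $L$ defects at level $i+1$, they occur at a rate
of about $zL^2\ell$, which is large by the choice of $L$. The path $P$
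is then restored quickly at the expense of an edge of $Q_i$, so all
levels can share it. Later $Q_i$ is restored at the expense of the spoke
at the root of $A_i$. This starts a cascade of improving moves, which
can leave defects at a fraction $m^{-o(1)}$ of the leaves of $A_i$.
Defects are repaired slowly, so each of the $K=m^{-o(1)}\sqrt c$ levels
adds a delay.

We shall prove each step from an arbitrary starting tree. No information
about the levels other than $i$ and $i+1$ will then be needed.

\section{Estimates for the error terms}\label{sec-err}

For a function $a$ on trees, write $\av a:=\EE\int_0^1a(B_t)\dd t$. Let
$J(B)$ be the number of crossing edges in branches of index less than
$\iota(B)$. All estimates in this section are uniform in $B_0$.

\begin{lmm}\label{lmm-traffic}
For $1\le i\le K$,
\[
  \av{\mathbf 1_{\iota\ge1}}\le\Lambda^{-6},\qquad
  \av{J\,\mathbf 1_{\iota=i}}\le\Lambda^{-6},\qquad
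  \av I\le2Dm .
\]
\end{lmm}
\begin{proof}
Call a pair $(g,e)$ a \emph{rise} if $g\in H_j$ and $e\in H_l$ with
$j>l$. Rises are worsening. Let $Y$ be the expected number of uses of
rises during $[0,1]$.

Apply \eqref{balance} to $X=H_0\cup\dots\cup H_{i-1}$, for which
$\Delta=1$. Every pair leaving $X$ is a rise. When $\iota=i$, each edge
counted by $J$ forms an improving pair with each of the $q$ edges of
$B\cap Q_i$, and these pairs enter $X$. Similarly, at least $q$
improving pairs enter $P$ whenever $\iota\ge1$. Therefore
\begin{equation}\label{JY}
  q\av{J\,\mathbf 1_{\iota=i}}\le1+Y,\qquad
  q\av{\mathbf 1_{\iota\ge1}}\le1+Y .
\end{equation}

An improving pair $(g,e)$ cannot have $e\in P$. If $e\in Q_l$, then $g$
belongs to a branch of smaller index, so $l=\iota$ and $g$ is counted by
$J$. With \eqref{cycle} this gives $I\le Dm+qJ$, and hence
\begin{equation}\label{IY}
  \av I\le Dm+K(1+Y).
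\end{equation}

It remains to bound $Y$. Apply \eqref{balance} to
$U:=\bigcup_{i\le K}(F_i\cup A_i)$, for which $\Delta\le K$. If $(g,e)$
leaves $U$, then $g$ is one of at most $Kr+1$ crossing edges in $P$ or
in the chains. By \eqref{cycle} there are at most $D(Kr+1)$ such pairs.
So the pairs entering $U$ are used at most $K+2D(Kr+1)\le3DKr$ times in
expectation.

A rise that does not enter $U$ either has $g$ in a chain or has both
edges in $U$. At any tree there are at most $Kr\ell+Dm\le2Krm$ of these.
By Lemma~\ref{lmm-rates}(iii) and \eqref{IY},
\[
  Y\le3DKr+\frac{12Kr}m\av I\le15DKr+\frac{12K^2r}m(1+Y).
\]
Since $K^2r/m\le\Lambda^{-29}$, we obtain $1+Y\le16DKr\le K\Lambda^6$.
Substituting this in \eqref{JY} and \eqref{IY} proves the lemma.
\end{proof}

Fix a level $i\le K$. A pair $(g,e)$ is a \emph{fault} if one of the
following holds:
\begin{enumerate}
\item[(F1)] it is worsening and $e\in F_i\cup A_i$;
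\item[(F2)] $e\in F_i\cup A_i$ and $g$ lies in a branch of index less
  than $i$;
\item[(F3)] it is worsening and $g$ is an edge of $A_i$ incident with
  the root.
\end{enumerate}
A pair with $g\in Q_i$ and $e\in A_i$ is a \emph{firing}. At any tree
there are at most $rD$ firings. Every pair that leaves $A_i$ is a firing
or a fault.

\begin{lmm}\label{lmm-fault}
The expected number of uses of faults during $[0,1]$ is at most
$\Lambda^{-1}$.
\end{lmm}
\begin{proof}
By Lemmas~\ref{lmm-rates}(iii) and \ref{lmm-traffic}, a family of
worsening pairs with at most $N$ members at each tree is used at most
$12DN/m$ times in expectation. For (F1) we may take
$N=DM\le Dm\Lambda^{-3}$, by \eqref{core} and \eqref{cycle}. The root is
incident with at most $2^{k+1}R$ edges of $A_i$, so for (F3) we may take
$N=2^{k+1}R\cdot2\ell\le2^{k+2}m\Lambda^{-2}$. Pairs of type (F2) number
at most $DJ\,\mathbf 1_{\iota=i}$. The total is thus at most
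\[
  12D^2\Lambda^{-3}+48D2^k\Lambda^{-2}+2D\Lambda^{-6}\le\Lambda^{-1}.
  \qedhere
\]
\end{proof}

\section{The number of defects produced by a firing}\label{sec-amp}

We keep $i$ fixed and write $A=A_i$. The amplifier is \emph{at rest} if
$B\cap A$ consists of one spoke at each tree vertex. It is
\emph{primed} if $B\cap A$ consists of one spoke at each tree vertex
other than the root. Put $\tau_0:=\Lambda^{-7}$. Our aim is the
following estimate.

\begin{prop}\label{prop-cascade}
If $A$ is primed at time $0$, then
$\PP\bigl(X_i(B_{\tau_0})\ge2Z\bigr)\ge6^{-k-1}$.
\end{prop}

Call a move an \emph{interruption} if it uses a fault or a firing. Any
other move uses no pair leaving $A$ and no worsening pair inside $A$.

We add to $A$ a virtual edge $\star$ between $o$ and $u$. It forms a
last bundle $E_o:=\{\star\}$, with $\pos(\star):=4L$. Let $B^*$ be
$B\cap A$ if $A$ is closed, and $(B\cap A)+\star$ if $A$ is open. Then
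$B^*$ is a spanning tree of $A+\star$. For $g\in A\setminus B$, the
cycles of $g$ in $B$ and in $B^*$ contain the same edges of $A$. The
second cycle contains $\star$ exactly when $g$ crosses.

\subsection{Return to rest}

The next proof is a multiplicative drift argument in the manner of
\cite{NW07,DJW12}, with positions in place of weights.

\begin{lmm}\label{lmm-rest}
From any starting tree, with probability at least $1-3/\Lambda$ there is
no interruption during $[0,\tau_0]$ and $A$ is at rest at time $\tau_0$.
Once at rest, $A$ stays at rest until the next interruption. If that
interruption uses no fault, it leaves $A$ primed.
\end{lmm}
\begin{proof}
For a tree vertex $x$, let $e_x$ be the first edge on the path in $B^*$
from $x$ to $u$. The map $x\mapsto e_x$ is a bijection onto $B^*$. Take
\[
  \Phi(B):=\sum_x\bigl(\pos(e_x)-\pos(S_x)\bigr)
  =\text{const}+\sum_{e\in B\cap A}\bigl(\pos(e)-4L\bigr).
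\]
The terms of the first sum are nonnegative integers. Thus
$0\le\Phi\le8L^2$, and $\Phi=0$ exactly when $A$ is at rest. The second
expression shows that only an interruption can increase $\Phi$.

If $e_x\notin S_x$, each spoke at $x$ forms an improving pair with
$e_x$; when $e_x=\star$, read the edge of $B\cap F_i$ for $e_x$. The
corresponding single move lowers $\Phi$ by $\pos(e_x)-\pos(S_x)$.
Stop the chain at the first interruption and set $\Phi=0$ there. Then
$\LL\Phi\le-R\Phi$. By Lemma~\ref{lmm-transfer}, the probability of
having no interruption and not being at rest at time $\tau_0$ is at most
$8L^2\ee^{-\Lambda}\le1/\Lambda$. By Lemma~\ref{lmm-fault}, an
interruption occurs by then with probability at most
$1/\Lambda+2rD\tau_0\le2/\Lambda$.

At rest, no pair enters $A$, and a pair inside $A$ is worsening unless
it lies within one bundle. A firing removes the spoke at $o$. This
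proves the last two claims.
\end{proof}

\subsection{Proof of Proposition~\ref{prop-cascade}}

\paragraph{Stages.}
A \emph{prefix} is the union of an initial segment of the bundles of
$A+\star$. It is \emph{saturated} if it contains as many edges of $B^*$
as it has spoke bundles. Equivalently, $B^*$ contains a spanning tree of
the graph formed by the prefix.

Let $V\subseteq A$ be a saturated prefix. No pair enters $V$, because
the cycle of any $g\in V\setminus B$ lies in $V$. A pair leaving $V$ is
either worsening inside $A$ or leaves $A$. Hence $V$ stays saturated
until the next interruption.

For $1\le j\le k$, let $A(x,j)$ be the union of the bundles from $S_x$
through $E_{xj}$. Let $A(x,k+1)$ be the union of those from $S_x$
through $E_x$. For a leaf only the latter is defined. We say that $B$ is
in \emph{stage $(x,j)$} if
\begin{itemize}
\item the prefix preceding $S_x$ is saturated, and
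\item $B^*\cap A(x,j)$ consists of one edge $e$ of the last bundle of
  $A(x,j)$, and one spoke from each spoke bundle of $A(x,j)$ other than
  $S_x$.
\end{itemize}
By counting, the prefix that ends with $A(x,j)$ is then saturated too. A
primed amplifier is in stage $(o,k+1)$.

In stage $(x,j)$, call a pair \emph{active} if its first edge $g$ lies
in $A(x,j)$, it is not worsening, and it does not lie within one bundle.
To list these pairs, contract the prefix preceding $S_x$ into $u$; all
its edges are lighter than $g$. If $g$ is not incident with $x$, then
either $g$ is a spoke parallel to an edge of $B$, or its cycle consists
of $g$ and two lighter spokes. For $g$ incident with $x$ we find the
following.
\begin{itemize}
\item If $j=k+1$, the active pairs are $(g,e)$ with
  $g\in S_x\cup E_{x1}\cup\dots\cup E_{xk}$, or with $g\in S_x$ if $x$
  is a leaf. When $x=o$, the virtual edge $e$ stands for any edge
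  outside $A$ on the cycle of $g$ that is heavier than the edges of $A$.
  These edges are the same for all $g$, and one of them lies in $F_i$.
\item If $j\le k$, let $e'$ be the spoke of $B$ at $xj$. The active
  pairs are $(g,e)$ and $(g,e')$ with
  $g\in S_x\cup E_{x1}\cup\dots\cup E_{x(j-1)}$.
\end{itemize}
In either case every listed edge $g$ lies in the same number $a\ge1$ of
active pairs, and at most $2^{k+1}R$ edges are listed. We need three
facts, all of which follow from the definition of a stage.
\begin{enumerate}
\item[(a)] A move that is not an interruption and uses no active pair
  preserves the stage. Indeed, each pair it uses lies within a bundle or
  has no edge in $A(x,j)$, and the preceding prefix stays saturated.
\item[(b)] A single move with an active pair and $g\in E_{xj'}$ leads to
  stage $(x,j')$.
\item[(c)] For $j\le k$, a single move with an active pair $(g,e')$
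  leads to stage $(xj,k+1)$. Indeed, the new edge $g$ saturates the
  prefix preceding $S_{xj}$, while $e\in E_{xj}$ remains in the tree.
\end{enumerate}
A tree may be in several stages at once, which is how the cascade
branches. We follow only one branch at a time.

\paragraph{The trial function.}
Fix a leaf $y$, and let $o=x_0,x_1,\dots,x_d=y$ be the path to it, where
$x_{h+1}=x_hj_h$. Attach to the chain a label, which starts as $(o,k+1)$
and changes as follows.
\begin{itemize}
\item From $(x_h,j)$ with $h<d$ and $j>j_h$, a move as in (b) with
  $j'\ge j_h$ gives the label $(x_h,j')$.
\item From $(x_h,j_h)$, a move as in (c) gives the label
  $(x_{h+1},k+1)$.
\item From $(y,k+1)$, a single move with an active pair that inserts a
  heavy spoke gives the label \emph{done}.
\end{itemize}
An interruption gives the label \emph{interrupted}. Any other move that
uses an active pair of the labeled stage gives the label \emph{lost}.
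These three named labels are final, and all remaining moves keep the
label. By (a)--(c), whenever the label is a stage, the tree is in that
stage.

Let $\phi$ be $0$ on \emph{lost}, and $1$ on \emph{done} and
\emph{interrupted}. On the stages put
\[
  \phi(x_h,j):=\tfrac12\,6^{h-d}\quad(j>j_h),\qquad
  \phi(x_h,j_h):=6^{h-d},\qquad \phi(y,k+1):=\tfrac12 .
\]

\paragraph{Error analysis.}
We claim that $\LL\phi\ge0$. Interruptions cannot decrease $\phi$. For
the other moves we use Lemma~\ref{lmm-rates}(i).

At $(x_h,j)$ with $j>j_h$, the value of $\phi$ doubles at rate
$a2^{j_h}R$. It drops to $0$ when a single move inserts an edge of
$S_{x_h}$ or of some $E_{x_hj'}$ with $j'<j_h$, or when a move that is
not single uses an active pair. The total rate of these events is at
most
\[
  a\bigl((R+1)+(2^{j_h}-2)R+2\eta\,2^{k+1}R\bigr)\le a2^{j_h}R .
\]
At $(x_h,j_h)$, let $b$ be the number of listed edges $g$. The value
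triples at rate $b$, and drops to $0$ at rate at most $b+4\eta b\le2b$.
At $(y,k+1)$, it doubles at rate $R$, and drops to $0$ at rate at most
$1+2\eta(R+1)\le R$. This proves the claim.

By Lemma~\ref{lmm-transfer}, the mean of $\phi$ at time $\tau_0$ is at
least $\frac12\,6^{-k}$. An amplifier at rest is in no stage. So on the
event of Lemma~\ref{lmm-rest}, the label at time $\tau_0$ is \emph{done}
or \emph{lost}. It follows that, with probability at least
$\frac12\,6^{-k}-3/\Lambda$, the label is \emph{done} and there has been
no interruption.

When the label becomes \emph{done}, the prefixes that end just before
and just after $S_y$ are saturated. Until an interruption, $B$ therefore
contains a spoke at $y$, and the light spoke replaces a heavy one at
rate at most $2$. Thus the light spoke at $y$ is a defect at time
$\tau_0$ with probability at least
\[
  \tfrac12\,6^{-k}-3/\Lambda-2\tau_0\ge\tfrac13\,6^{-k}.
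\]
Summing over $y$ gives $\EE X_i(B_{\tau_0})\ge\frac13\,6^{-k}L$. Since
$X_i\le L$, we have $X_i(B_{\tau_0})\ge6^{-k-1}L$ with probability at
least $6^{-k-1}$. Finally $6^{-k-1}L\ge2Z$, because $\Lambda=8^k$. \qed

\section{Proof of Theorem~\ref{thm-low}}\label{sec-proof}

\paragraph{Passing the defects down one level.}
Put $\tau:=\Lambda^{-4}$.

\begin{lmm}\label{lmm-attempt}
Let $1\le i\le K$. From any starting tree, with probability at least
$1/\Lambda$ there is a time $t\le\tau$ at which $X_i(B_t)\ge2Z$ or
$X_{i+1}(B_t)<Z$.
\end{lmm}
\begin{proof}
By Lemma~\ref{lmm-rest}, with probability at least $1-3/\Lambda$ the
amplifier $A_i$ is at rest at time $\tau_0$. Restart the clock there.
Let $\sigma$ be the least of $\tau/2$, the time of the first
interruption, and the first time at which $X_{i+1}<Z$. Before $\sigma$
the amplifier is at rest, and hence closed. So at each time before
$\sigma$ one of three cases holds.

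\emph{Case 1: $\iota\ge1$.} By Lemma~\ref{lmm-traffic}, the expected
time spent in this case is at most $\Lambda^{-6}$.

\emph{Case 2: $\iota=0$ and $Q_i$ is open.} Each of the $r$ crossing
edges of $Q_i$ forms an improving pair with the spoke at the root.
Interruptions thus occur at rate at least $r$, and the expected time
spent in this case is at most $1/r=\Lambda^{-5}$.

\emph{Case 3: $\iota=0$ and $F_i$ is open.} Take a defect $g$ of level
$i+1$ with its partner $e$ from \eqref{gain}, and take any $g'\in F_i$
and $e'\in P$. In the tree $B+g-e$, the path $P$ is still closed and
$F_i$ is still open. Hence $B+g-e+g'-e'$ is a spanning tree. It is
lighter than $B$, since $w(g')<W_{i+1}$. These moves close $F_i$, and
their total rate is at least
\[
  zZL\ell\ge\frac{L^2\ell}{\Lambda m^2}\ge\Lambda^7 .
\]
Closings and openings of $F_i$ alternate. An opening strictly before
$\sigma$ uses no fault, and $A_i$ is closed at that time, so the opening
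uses a pair whose first edge is in $Q_i$. Such pairs are used at total
rate at most $2r$. The expected number of closings up to time $\sigma$
is therefore at most $1+r\tau=1+\Lambda$. So the expected time spent in
this case is at most $(1+\Lambda)\Lambda^{-7}$.

Together these give $\EE\sigma\le2\Lambda^{-5}$, whence
$\PP(\sigma=\tau/2)\le4/\Lambda$. By Lemma~\ref{lmm-fault}, a fault is
used by time $\sigma$ with probability at most $1/\Lambda$. By
Lemma~\ref{lmm-rest}, then, with overall probability at least
$1-8/\Lambda$ either $X_{i+1}<Z$ or $A_i$ is primed at time $\sigma$. In
the latter case we apply Proposition~\ref{prop-cascade}. The lemma
follows, since $(1-8/\Lambda)6^{-k-1}\ge1/\Lambda$ and
$2\tau_0+\tau/2\le\tau$.
\end{proof}

\paragraph{Persistence of the defects.}

\begin{lmm}\label{lmm-persist}
Let $1\le i\le K+1$. If $X_i(B_0)\ge2Z$, then with probability at least
$1-3\Lambda^6/L$ we have $X_i(B_t)\ge Z$ for all $t\le1/\Lambda$.
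\end{lmm}
\begin{proof}
Mark $2Z$ of the initial defects. Consider the uses, up to time
$1/\Lambda$, of pairs $(g,e)$ with $g$ marked. Let $N_1$ count those
with $e$ in the same amplifier or driver as $g$, and let $N_2$ count the
rest. It suffices that both counts be less than $Z/2$.

By \eqref{cycle}, at any tree there are at most $2ZD$ pairs of the first
kind. The compensator of $N_1$ is thus at most $4ZD/\Lambda\le Z/4$. By
Lemma~\ref{lmm-rates}, the difference between $N_1$ and its compensator
has variance at most
\[
  \Lambda^{-1}\bigl(4ZD+2z(2ZD)^2\bigr)\le Z .
\]
Chebyshev's inequality gives $\PP(N_1\ge Z/2)\le16/Z$.

For $i=K+1$ we have $N_2=0$. Otherwise the pairs counted by $N_2$ enter
$A_i$, while the pairs leaving $A_i$ are firings or faults. By
\eqref{balance} and Lemma~\ref{lmm-fault},
\[
  \EE N_2\le1+2rD/\Lambda+1/\Lambda\le\Lambda^5 .
\]
The failure probability is therefore at most
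$(16+2\Lambda^5)/Z\le3\Lambda^6/L$.
\end{proof}

\paragraph{Random input.}
It remains to deal with the steps before the first spanning tree, and
for these we return to discrete time. Call a step \emph{productive} if
it decreases $(\kappa(\bx),|\bx|)$ lexicographically. A mutation with
this effect is always accepted. Let $\pi_t$ be the conditional
probability, given the past, that step $t$ is productive. In any
connected graph,
\begin{equation}\label{prod}
  \pi_t\ge\frac1{\ee m}\quad\text{while $\bx$ is not a spanning tree},
  \qquad\text{and}\qquad \EE\sum_t\pi_t\le8m .
\end{equation}
The first bound holds because some single flip is productive.

For the second, suppose that $h\ge1$ absent edges join distinct
components. Then $\kappa$ decreases with probability at least
$h/(\ee m)$, and only if one of these edges is flipped. The conditional
mean number of flips in such a step is thus at most
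$(2h/m)/(h/(\ee m))=2\ee$. There are at most $m$ such steps, and no
other step increases $|\bx|$. So the expected number of the other
productive steps is at most $m+2\ee m$. This proves \eqref{prod}.

\begin{lmm}\label{lmm-init}
With probability $1-o(1)$, the projection $B$ of the first spanning tree
held by the algorithm satisfies $X_{K+1}(B)\ge2Z$.
\end{lmm}
\begin{proof}
In $G$, a driver is a $4$-cycle that meets the rest of the graph only in
$u$. Call it \emph{intact} if initially just one of its edges is absent,
this edge is a half of the light edge, and no accepted step has changed
the driver since. Let $N_t$ be the number of intact drivers. There are
at least $m/5$ drivers, each initially intact with probability $1/8$,
independently. So $N_0\ge m/50$ with probability $1-o(1)$. Since
$2Z\le m/\Lambda$, it suffices to show that $N_t\ge m/\Lambda$ when the
first tree is reached.

Suppose that an accepted mutation flips exactly one edge of a given
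intact driver. This flip contributes $(0,1)$ or $(1,-1)$ to the change
of $(\kappa,|\bx|)$. The same mutation without this flip is therefore
productive. Hence such mutations have probability at most
$4\pi_t/(m-1)$. Two or more edges of the driver are flipped with
probability at most $6/m^2\le6\ee\pi_t/m$. So the conditional mean loss
of $N_t$ in one step is at most $25N_t\pi_t/m$.

Take $\log(1+N_t)$ as the trial function, and stop at the first tree or
when $N_t<m/\Lambda$. A loss of $j\le N_t/2$ drivers lowers this
function by at most $2j/N_t$. A larger loss needs more than
$m/(2\Lambda)$ flips, which has probability at most $m^{-3}$, and it
lowers the function by at most $\log m$. The conditional mean decrease
in one step is thus at most $51\pi_t/m$. By \eqref{prod}, the total
expected decrease is at most $408$. Falling from $m/50$ to below
$m/\Lambda$ requires a decrease of at least $\log(\Lambda/100)$, so by
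Markov's inequality it has probability $O(1/k)$.
\end{proof}

\paragraph{Completion of the proof.}
Start the chain of Lemma~\ref{lmm-chain} at the first spanning tree, and
put $t_{K+1}:=0$. By Lemma~\ref{lmm-init} we may assume that
$X_{K+1}(B_0)\ge2Z$. Suppose that $t_{i+1}$ is a stopping time at which
$X_{i+1}\ge2Z$. Let $t_i$ be the first time in
\[
  \bigl[t_{i+1}+1/(2\Lambda),\ t_{i+1}+1/\Lambda\bigr]
\]
at which $X_i\ge2Z$, if there is one.

This interval consists of $\Lambda^3/2$ intervals of length $\tau$. By
the Markov property, the event of Lemma~\ref{lmm-attempt} occurs in at
least one of them, except with probability $\ee^{-\Lambda^2/2}$. By
Lemma~\ref{lmm-persist}, the alternative $X_{i+1}<Z$ is excluded, except
with probability $3\Lambda^6/L$. So all of $t_K,\dots,t_1$ exist, except
with probability at most
\[
  K\bigl(\ee^{-\Lambda^2/2}+3\Lambda^6/L\bigr)
  \le m\ee^{-\Lambda^2/2}+3\Lambda^{-15}=o(1).
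\]

In that case $t_1\ge K/(2\Lambda)$ and $B_{t_1}$ has a defect. Since the
weight never increases, no tree up to time $K/(2\Lambda)$ is minimum.
The number of steps made by then is Poisson with mean
$K/(2\Lambda\zeta)$, and $1/\zeta\sim\ee m^2/2$. Hence, with probability
$1-o(1)$,
\[
  T(G)\ge\frac{m^2K}{2\Lambda}\ge\frac{m^2\sqrt c}{\Lambda^{24}} .
\]
Since $\Lambda=m^{O(1/\log\log m)}$, this proves
Theorem~\ref{thm-low}. \qed

\section*{Appendix. The matching upper bound}

The following bound is weaker than that of Witt \cite{W14} by a
logarithmic factor, and we claim no novelty for it. As in
\cite{RS09,W14}, the idea is to replace the weights by smaller ones.
Together with Theorem~\ref{thm-low} for $c=m$, it proves \eqref{main}.

\begin{thm}
For every connected simple graph with $m$ edges and arbitrary weights,
$\EE T(G)=O(m^{5/2}\log m)$.
\end{thm}
\begin{proof}
By \eqref{prod}, a spanning tree is found in $O(m^2)$ expected steps.
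From then on, the trees of $G$ itself form a chain of the form
\eqref{gen}, now with $z=(m-1)^{-2}$ and $\zeta=(1-1/m)^mz$. A tree has
at most $m^2/4$ pairs, so Lemma~\ref{lmm-rates} applies for large $m$.

A \emph{gap} is the interval between two consecutive values of the
weights. Number the gaps so that their lengths satisfy
$\Delta_1\ge\Delta_2\ge\cdots$. Let $d_j(B)\ge0$ be the number of edges
of $B$ above gap $j$, minus the same number for a minimum tree. The
excess of $w(B)$ over the minimum is $\sum_j\Delta_jd_j(B)$. Gap $j$ is
\emph{cleared} once the excess is below $\Delta_j$. From then on
$d_j=0$, and no pair that is used straddles this gap.

Let $n_j$ be the number of two-element sets of edges for which $j$ is
the least index of a gap between their weights. Then
$\sum_jn_j\le m^2$. So we can cut the indices greedily into
$O(\sqrt m)$ consecutive windows, each of which is either a single index
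or has at most $\sqrt m/10$ indices with $\sum n_j\le m^{3/2}$. It
suffices to show that a window is cleared in expected time $O(\log m)$
once the earlier windows are cleared.

Let $\Delta$ be the last length in the current window. Put
$\Theta:=m^4\Delta$ and
\[
  \Psi(B):=\sum_j\min\{\Delta_j,\Theta\}\,d_j(B)\le m^6\Delta .
\]
Up to a constant, $\Psi$ is the weight of $B$ for new weights that are
ordered like $w$. Matching $B$ with a minimum tree by Brualdi's theorem
shows that the decreases of $\Psi$ caused by the improving single moves
add up to at least $\Psi$.

Call a gap of the window \emph{long} if $\Delta_j>\Theta$. A window with
a single index has no long gap. A move that uses no improving pair
straddling a long gap does not increase $\Psi$, because it does not
increase the excess and lowers no $d_j$ of a long gap. If an improving
pair does straddle a long gap, its single move lowers $\Psi$ by at least
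$\Theta$. By Lemma~\ref{lmm-rates}(ii), the moves that combine this pair
with worsening pairs contribute to $\LL\Psi$ at most
\[
  2z\Bigl(m^{3/2}\cdot\frac{\sqrt m}{10}\,\Theta+m^2\cdot m\Delta\Bigr)
  \le\frac\Theta2 .
\]
Therefore $\LL\Psi\le-\Psi/2$. By Lemma~\ref{lmm-transfer}, we reach
$\Psi<\Delta$ in expected time $O(\log m)$. At that moment $d_j=0$ for
all long gaps, so the excess equals $\Psi$ and the window is cleared.
\end{proof}

\end{document}
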